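# Burch rings and syzygies of the residue field in arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao, Kobayashi and Takahashi proved that a local ring which is not a field is Burch of depth zero if and only if its residue field $k$ is a direct summand of $\Omega^2k$. We extend this theorem to arbitrary depth $t$. We characterize both the Burch property and the splitting of $\Omega^tk$ off $\Omega^{t+2}k$ by a single homomorphism, tested over a regular presentation for the first property and over the ring itself for the second. The two properties are equivalent for all singular local rings of depth $t$ and codepth $c$ if and only if $t=0$ or $c\le3$. This answers a question of Dao, Kobayashi and Takahashi.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. Put
$$t=\operatorname{depth}R,\qquad e=\operatorname{edim}R,\qquad c=e-t .$$
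Syzygies are taken in minimal free resolutions. We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$.

An ideal $I$ of a local ring $(S,\mathfrak n)$ is *Burch* if $\mathfrak n(I:\mathfrak n)\ne\mathfrak nI$. The ring $R$ is *Burch* if, for some maximal regular sequence $\boldsymbol x$ in $\widehat R$, the ring $\widehat R/(\boldsymbol x)$ is the quotient of a regular local ring by a Burch ideal.

### Previous results

Dao, Kobayashi and Takahashi [DKT] introduced these notions and proved the following. We use the numbering of their May 2019 preprint.

* If $R$ is not a field, then $R$ is Burch of depth zero if and only if $k\mid\Omega^2k$ (Theorem 4.1).
* If $R$ is singular and Burch, then $\Omega^tk\mid\Omega^{t+2}k$ (Proposition 5.9).

They asked whether a non-Burch ring can satisfy $\Omega^tk\mid\Omega^{t+2}k$ (Question 5.10).

In depth zero, Dao–Eisenbud [DE] and DeBellevue–Miller [DM] found summands $k$ in all high syzygies of nonfree modules when the Burch index is at least two. Kobayashi–Takahashi [KT] gave numerical sufficient conditions for the Burch property. The syzygies of $k$ over Golod rings were decomposed in [CDEKPU], and Cuong–Kobayashi [CK] studied consequences of $\Omega^ak\mid\Omega^bk$. Takahashi [Ta] proved that $R$ is uniformly dominant if $\Omega^tk$ is a summand of a direct sum of copies of $\Omega^{t+2}k$.

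To my knowledge, the one-way implication above was the best available extension of Theorem 4.1 to arbitrary depth, and the question has remained open.

### New results

Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$. Put $L=\operatorname{Coker}(K_2\to K_1)$, and let
$$\lambda\colon L\to R$$
be induced by the differential $K_1\to K_0$. If $R=S/I$ with $(S,\mathfrak n)$ regular and $I\subseteq\mathfrak n^2$, then $\lambda$ is the natural map $\mathfrak n/\mathfrak nI\to S/I$.

**Theorem A.** *Let $R$ be a singular local ring.*

(a) *$R$ is Burch if and only if $H_c(K\otimes\lambda)$ is not surjective. For $R=S/I$ as above, this says that $\operatorname{Ext}^t_S(k,\lambda)$ is not surjective.*

(b) *The following are equivalent.*

1. *$\Omega^tk\mid\Omega^{t+2}k$.*
2. *$\Omega^tk\mid(R\oplus\Omega^{t+1}k\oplus\Omega^{t+2}k)^n$ for some $n$.*
3. *$\operatorname{Ext}^t_R(k,\lambda)$ is not surjective.*

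For $t=0$ both Ext maps equal $\operatorname{Hom}(k,\lambda)$, and we recover [DKT, Theorem 4.1]. The next two theorems determine the pairs $(t,c)$ for which its statement remains true.

**Theorem B.** *Let $R$ be a singular local ring. Suppose that either*

(i) *$c\le3$, or*

(ii) *$\widehat R$ is the completion of a standard graded $k$-algebra defined by forms of degrees in $[d,2d-2]$, for some $d\ge2$.*

*Then $R$ is Burch if and only if $\Omega^tk\mid\Omega^{t+2}k$.*

**Theorem C.** *For all $t\ge1$ and $c\ge4$ there is a non-Burch Cohen–Macaulay local ring of dimension $t$ and codimension $c$ with $\Omega^tk\mid\Omega^{t+2}k$. Over any field $k$, an explicit example of dimension one is*
$$k[[v^{36},v^{37},v^{38},v^{39},v^{42},v^{44},v^{48},v^{49},v^{54}]].$$
*There is also a standard graded example defined by quadrics and cubics, so $2d-2$ cannot be replaced by $2d-1$ in Theorem B.*

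### Conventions

All the conditions above are unchanged by completion; for direct summands see [LW, Corollary 1.15]. So we assume $R=S/I$, where $(S,\mathfrak n)$ is a complete regular local ring of dimension $e$ and $0\ne I\subseteq\mathfrak n^2$. Then $c\ge1$. For an $R$-module $M$ we use the natural isomorphisms
$$H_i(K\otimes M)\cong\operatorname{Tor}^S_i(M,k)\cong\operatorname{Ext}_S^{e-i}(k,M).$$
Elements of Ext are treated as morphisms in the derived category. Signs caused by shifts play no role and are suppressed.

## 2. The Burch criterion

Put $V=\mathfrak n/\mathfrak n^2$. The sequence
$$0\to I/\mathfrak nI\to S/\mathfrak nI\to R\to0\tag{2.1}$$
has a connecting map
$$\theta_R\colon H_c(K)=\operatorname{Tor}^S_c(R,k)\longrightarrow\operatorname{Tor}^S_{c-1}(I/\mathfrak nI,k)=(I/\mathfrak nI)\otimes_k\textstyle\bigwedge^{c-1}V .$$
To compute it, lift a cycle to the Koszul complex of $S$, apply the differential, and reduce modulo $\mathfrak nI$. It can also be identified with either of the natural maps
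$$\operatorname{Tor}_{c-1}^S(I,k)\to\operatorname{Tor}_{c-1}^S(I/\mathfrak nI,k),\qquad \operatorname{Ext}_S^t(k,R)\to\operatorname{Ext}_S^{t+1}(k,I/\mathfrak nI).$$

Since $I\subseteq\mathfrak n^2$ and $c\ge1$, the cycles of $K_c$ lie in $\mathfrak mK_c$. Their lifts to $S/\mathfrak nI$ therefore have coefficients in $L=\mathfrak n/\mathfrak nI$. Hence $H_c(K\otimes\lambda)$ is surjective if and only if $\theta_R=0$, and Theorem A(a) is the following statement.

**Proposition 2.1.** *$R$ is Burch if and only if $\theta_R\ne0$.*

*Proof.* Let $y_1,\dots,y_e$ generate $\mathfrak n$.

If $t=0$, then $H_c(K)=(I:\mathfrak n)/I$, and the coordinates of $\theta_R(s)$ are the elements $\pm y_is$ modulo $\mathfrak nI$. So $\theta_R\ne0$ exactly when $I$ is a Burch ideal. This is equivalent to $R$ being Burch, since the condition does not depend on the regular presentation [DKT, Corollary 2.6].

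In general, suppose that $\boldsymbol x=y_{c+1},\dots,y_e$ is $R$-regular, and let bars denote reduction modulo $\boldsymbol x$. Then $I\bar S\cong I/\boldsymbol xI$, so $I\bar S/\mathfrak nI\bar S=I/\mathfrak nI$. Killing $\boldsymbol x$ and the corresponding exterior variables gives a quasi-isomorphism from $K$ to the Koszul complex of $\bar R$. The description by cycles shows that
$$\theta_{\bar R}=\bigl(1\otimes\textstyle\bigwedge^{c-1}p\bigr)\circ\theta_R,\qquad\text{where } p\colon V\to V/\langle\boldsymbol x\rangle.\tag{2.2}$$

Suppose $\theta_R\neq0$. After renumbering, some value of $\theta_R$ has a nonzero coefficient at $y_1\wedge\dots\wedge y_{c-1}$. By the coset form of prime avoidance [Ka, Theorem 124], we can successively change $y_{c+1},\dots,y_e$ by elements of $\mathfrak n^2$ to make them an $R$-regular sequence. Then $\theta_{\bar R}\ne0$ by (2.2), so $R$ is Burch.

Conversely, let $\boldsymbol x$ be a maximal regular sequence with $R/(\boldsymbol x)$ Burch. The quotient of a singular local ring by a regular element in the square of its maximal ideal is never Burch [DKT, Corollary 7.9]. Thus $\boldsymbol x$ is linearly independent modulo $\mathfrak m^2$: otherwise we could change generators of $(\boldsymbol x)$ to put the last one in $\mathfrak m^2$. Now (2.2) applies and gives $\theta_R\ne0$. ∎

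**Corollary 2.2.** *The Burch property ascends and descends along $R\to R[[z]]$, and along flat local maps $R\to R'$ for which $\mathfrak mR'$ is the maximal ideal of $R'$.*

*Proof.* For the first map, the Koszul homology of $R[[z]]$ is represented by cycles of $K$, and $\theta$ is given by the same formula. For the second, $c$ is unchanged and $H_c(K\otimes\lambda)$ commutes with the faithfully flat base change. ∎

## 3. The Yoneda algebra

Let $A=\operatorname{Ext}_R(k,k)$, and let $\Lambda=\operatorname{Ext}_S(k,k)$, an exterior algebra on $e$ generators. We use the following standard facts [Av, §§10.1–10.2].

The algebra $A$ is the universal enveloping algebra of the graded homotopy Lie algebra $\pi$ of $R$, and $\pi^1=A^1$. By the Poincaré–Birkhoff–Witt (PBW) theorem, the ordered monomials in a homogeneous basis of $\pi$, with odd elements occurring at most once, form a basis of $A$. Restriction $A\to\Lambda$ is surjective, and its kernel $\mathfrak a$ is generated by $\pi^{\ge2}$.

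In particular:

* $\pi^2=\mathfrak a\cap A^2$ and $A^2=\pi^2+A^1A^1$;
* multiplication $\pi^2\otimes_k A^1\to A^3$ is injective;
* nonzero elements of $\pi^2$ are left and right nonzerodivisors of $A$.

Let $T$ be the subalgebra generated by $\pi^{\ge2}$, and put $\mathfrak a_p=A\cdot T^{\ge p}$. Since $[\pi^1,T^p]\subseteq T^{p+1}$, these are two-sided ideals. We have $\mathfrak a_0=A$, $\mathfrak a_1=\mathfrak a$ and $\mathfrak a\,\mathfrak a_p\subseteq\mathfrak a_{p+1}$. By PBW,
$$\mathfrak a_p/\mathfrak a_{p+1}\text{ is a free }\Lambda\text{-module, on either side, on generators of degree }p.\tag{3.1}$$

Let $\delta\colon k\to\mathfrak m[1]$ be the connecting morphism. Composition with $\delta$ identifies $\operatorname{Ext}^n_R(\mathfrak m,k)$ with $A^{n+1}$ for $n\ge0$, compatibly with left multiplication by $A$.

**Lemma 3.1.**

1. *The sequence $0\to I/\mathfrak nI\to L\to\mathfrak m\to0$ induces an isomorphism $\operatorname{Hom}_k(I/\mathfrak nI,k)\cong\pi^2$.*
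2. *A morphism $k\to k[n]$ that factors through a perfect complex is zero.*
3. *For every $\xi\in A^1$ there is a nonzero $\chi\in\pi^2$ with $\xi\chi=\chi\xi$.*

Part (2) is due to Martsinkovsky [Ma]; see also [AV].

*Proof.* (1) An extension $0\to k\to M\to\mathfrak m\to0$ of $R$-modules has zero image in $\operatorname{Ext}_S^2(k,k)=\operatorname{Ext}^1_S(\mathfrak n,k)$ exactly when $\mathfrak n\to\mathfrak m$ lifts to $M$. Since $L=\mathfrak n\otimes_SR$, this says that the extension is a pushout of the given sequence. So the connecting map has image $\pi^2$. It is injective because $I/\mathfrak nI\subseteq\mathfrak mL$.

(2) Choose $0\ne\chi\in\pi^2$. If $Y$ is perfect, then $\operatorname{Ext}_R^i(Y,k)=0$ for $i\gg0$. So the morphism is killed by a power of the nonzerodivisor $\chi$.

(3) Assume $\xi\ne0$, and view $\xi$ as a functional on $V$. Choose generators $y_1,\dots,y_e$ of $\mathfrak n$ such that $y_2,\dots,y_e$ span $\ker\xi$.

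We can arrange that $I\nsubseteq(y_2,\dots,y_e)$. Indeed, if $e\ge2$, the elements $y_e+y_1^n$ with $n\ge2$ generate distinct height one primes, so one of these primes does not contain $I$. Replace $y_e$ by that element, factor it out, and use induction on $e$.

Then $R'=R/(y_2,\dots,y_e)$ is a singular artinian hypersurface. Restriction maps $\pi^1(R')$ onto $k\xi$. By (1), it maps $\pi^2(R')\cong k$ injectively into $\pi^2$, because $I$ surjects onto the defining ideal of $R'$. Finally, $\pi^1(R')$ and $\pi^2(R')$ commute, since $\pi^3(R')=0$. ∎

We also need the evaluation map, a standard tool in this setting (compare [Le, AV]).

**Lemma 3.2.** *For a bounded complex $Y$ of finite free $R$-modules there is a natural isomorphism*
$$\operatorname{Ext}^n_R(k,Y)\cong\bigoplus_i\operatorname{Ext}_R^{n+i}(k,R)\otimes_kH_i(k\otimes Y).$$
*For $n=0$, the morphism $k\to Y$ corresponding to $s\otimes w$ sends $1$ to the image of $w$ under the map $H_i(k\otimes Y)\to H_0(Y)$ induced by $s\colon k\to R[i]$.*

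*Proof.* Let $\mathcal I$ be an injective resolution of $R$. Then $\mathcal I\otimes_RY$ is an injective resolution of $Y$, and evaluation gives an isomorphism
$$\operatorname{Hom}_R(k,\mathcal I)\otimes_k(k\otimes_RY)\cong\operatorname{Hom}_R(k,\mathcal I\otimes_RY).$$
Apply the Künneth formula over $k$. ∎

## 4. The splitting criterion

Let $F$ be the minimal free resolution of $k$. Put
$$X_i=\Omega^{t+i}k,\qquad X=X_0,\qquad E(-)=\operatorname{Ext}^t_R(k,-).$$
Let $\iota\in E(X)$ be the class of $0\to X\to F_{t-1}\to\dots\to F_0\to k\to0$; for $t=0$ it is $\mathrm{id}_k$. Computing Ext with $F$ shows that, for every module $M$,
$$\operatorname{Hom}(X,M)\to E(M),\ f\mapsto f\iota,\ \text{ is onto, and }f\iota=0\text{ implies }f(X)\subseteq\mathfrak mM.\tag{4.1}$$

For $a\in A^j$, a chain map $F\to F[j]$ representing $a$ induces homomorphisms $\tilde a\colon X_{i+j}\to X_i$. If $0\ne\chi\in\pi^2$, the components $F_{n+2}\to F_n$ of its chain map are surjective, because right multiplication by $\chi$ is injective on $A$.

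**Lemma 4.1.** *Every map from a finite free module to $X_i$, where $i\ge0$, induces zero on $E$. For $0\ne\chi\in\pi^2$,*
$$E(X_1)=\tilde\chi E(X_3)\qquad\text{and}\qquad E(X)=k\iota+\tilde\chi E(X_2).$$

*Proof.* Each $X_i$ has depth at least $t$. So for $i\ge1$ there is an exact sequence
$$0\to E(X_i)\to E(F_{t+i-1})\to E(X_{i-1}).$$
By minimality, the differentials of $F$ induce zero on $E$. It follows that $E(X_i)=E(F_{t+i-1})$ for $i\ge2$.

Since $\chi$ maps $F_{t+2}$ onto $F_t$, the composite $E(X_3)\to E(X_1)\hookrightarrow E(F_t)$ is onto. This proves the first formula, and shows that $E(X_1)=E(F_t)$.

Therefore $E(F_{t+i})\to E(X_i)$ is zero for all $i\ge0$. The first assertion follows, since maps from free modules to $X_i$ lift to $F_{t+i}$.

Similarly, the composite $E(X_2)\to E(X)\to E(F_{t-1})$ is onto. The kernel of the second map is $k\iota$, because $\operatorname{Ext}^i_R(k,R)=0$ for $i<t$. This proves the second formula. ∎

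By Lemma 4.1, the map $E(X_{i+j})\to E(X_i)$ induced by $\tilde a$ depends only on $a$. We denote it by $a$. These maps are compatible with products in $A$. Define
$$J=\sum_{\chi\in\pi^2}\chi E(X_2)\subseteq E(X).$$
We will show that each condition in Theorem A(b) is equivalent to $\iota\in J$.

For $t>0$, a homomorphism $X_2\to X$ need not come from $A^2$. The next lemma deals with this difficulty.

**Lemma 4.2.** *For $j\in\{1,2\}$, every homomorphism $g\colon X_j\to X$ maps $E(X_j)$ into $J$.*

*Proof.* Given $\xi\in A^1$, choose $\chi$ as in Lemma 3.1(3). Then
$$\xi E(X_1)=\xi\chi E(X_3)=\chi\xi E(X_3)\subseteq J.$$
Since $A^2=\pi^2+A^1A^1$, we obtain
$$A^1E(X_1)+A^2E(X_2)\subseteq J.\tag{4.2}$$

Let $\xi_1,\dots,\xi_e$ be a basis of $A^1$. Put $P=F[-1]^e$, and let $\alpha\colon P\to F$ be a chain map representing $(\xi_1,\dots,\xi_e)$. By (3.1), no nonzero element $b\in A$ of degree less than $e$ satisfies $bA^1=0$. Hence $P_i\to F_i$ is onto for $i<e$, and in particular for $i<t$.

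Brutal truncation gives a morphism of exact triangles
$$\begin{array}{ccccccc}
P_{<t}&\to&k[-1]^e&\to&X_1^e[t]&\to&P_{<t}[1]\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle\tilde\alpha}&&\downarrow\\
F_{<t}&\to&k&\xrightarrow{\ \iota\ }&X[t]&\to&F_{<t}[1].
\end{array}$$
The complexes $P_{<t}$ and $F_{<t}$ are minimal. By Lemma 3.2, the map $\operatorname{Ext}_R(k,P_{<t})\to\operatorname{Ext}_R(k,F_{<t})$ is onto.

Let $\gamma\in\operatorname{Ext}_R^{t+j}(k,X)$ be the class represented by $g$. Its image in $\operatorname{Ext}_R^{j+1}(k,F_{<t})$ lifts to $\operatorname{Ext}_R^{j+1}(k,P_{<t})$. By Lemma 3.1(2), the lift maps to zero in $\operatorname{Ext}_R^{j+1}(k,k[-1]^e)$. So it comes from some $\gamma'\in\operatorname{Ext}_R^{t+j}(k,X_1^e)$. Exactness of the bottom row gives
$$\gamma-\tilde\alpha\gamma'=\iota a\qquad\text{for some }a\in A^j.$$

Represent $\gamma'$ by homomorphisms $g_i\colon X_j\to X_1$. Then $g-\tilde a-\sum_i\tilde\xi_ig_i$ represents zero in $\operatorname{Ext}_R^{t+j}(k,X)$, so it factors through $F_{t+j-1}$. By Lemma 4.1 it induces zero on $E$. Now apply (4.2). ∎

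**Lemma 4.3.** *If $\iota\in J$, then $X\mid X_2$.*

*Proof.* Let $\Gamma$ be the quotient of $\operatorname{End}_R(X)$ by its Jacobson radical. By Nakayama's lemma, the radical contains all endomorphisms with image in $\mathfrak mX$. So $\Gamma$ is a finite-dimensional semisimple $k$-algebra.

For $g\colon X_2\to X$, let $\Gamma_g$ be the image in $\Gamma$ of the right ideal $g\operatorname{Hom}(X,X_2)$. It suffices to find $g$ with $\Gamma_g=\Gamma$, since then some $gf$ is an automorphism of $X$.

By (4.1), Lemma 4.1 and the hypothesis,
$$k\cdot1+\Gamma_{\tilde\chi}=\Gamma\quad(0\ne\chi\in\pi^2),\qquad\sum_{\chi\in\pi^2}\Gamma_{\tilde\chi}=\Gamma.$$
Fix $\chi\ne0$. If $\Gamma_{\tilde\chi}=\Gamma$, we are done. Otherwise $\Gamma_{\tilde\chi}$ is a right ideal of codimension one. Hence $\Gamma=k\times\Gamma'$ with $\Gamma_{\tilde\chi}=0\times\Gamma'$.

Choose $\chi'\in\pi^2$ with $\Gamma_{\tilde\chi'}\nsubseteq0\times\Gamma'$, and lift $(1,0)$ to $\varepsilon\in\operatorname{End}_R(X)$. Put
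$$g=\varepsilon\tilde\chi'+(1-\varepsilon)\tilde\chi.$$
The right ideal $\Gamma_g$ projects onto both factors of $\Gamma$, so it equals $\Gamma$. ∎

**Lemma 4.4.** *We have $\iota\in J$ if and only if $\operatorname{Ext}^t_R(k,\lambda)$ is not surjective.*

*Proof.* Let $\chi_1,\dots,\chi_r$ be a basis of $\pi^2$. Put $P=F[-2]^r$, and let $C$ be the cone of a chain map $P\to F$ representing $(\chi_1,\dots,\chi_r)$. We get an exact triangle
$$k[-2]^r\to k\xrightarrow{\ \beta\ }C\to k[-1]^r.\tag{4.3}$$
The homology of $C$ is $H_0(C)=k$ and $H_{-1}(C)=k^r$. Therefore
$$\operatorname{Ext}^0_R(k,C)=\operatorname{Hom}(k,H_0(C))=k\beta.$$

Let $C'\subseteq C$ be the cone of $P_{<t}\to F_{<t}$. Then $C/C'$ is the cone of $P_{\ge t}\to F_{\ge t}$, which represents $(\tilde\chi_i)\colon X_2^r[t]\to X[t]$. So $\iota\in J$ exactly when the composite $k\xrightarrow{\beta}C\to C/C'$ vanishes. Equivalently, the map
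$$\operatorname{Ext}^0_R(k,C')\to\operatorname{Ext}^0_R(k,C)$$
is nonzero.

The complex $C'$ is zero in homological degrees above $t$. By Lemma 3.2,
$$\operatorname{Ext}^0_R(k,C')=E(R)\otimes_kH_t(k\otimes C').$$
Since $P_t\to F_t$ is onto, $H_t(k\otimes C/C')=0$. Thus $H_t(k\otimes C')$ maps onto $H_t(k\otimes C)$. The last part of Lemma 3.2 now gives
$$\iota\in J\iff\text{some }s\in E(R)\text{ induces a nonzero map }\operatorname{Tor}^R_t(k,C)\to H_0(C).$$

Let $(-)^\vee$ denote Matlis duality. The dual of this last map is
$$H_0(C^\vee)=\operatorname{Ext}^0_R(R,C^\vee)\to\operatorname{Ext}_R^t(k,C^\vee),\qquad\rho\mapsto\rho s.$$

It remains to identify $C^\vee$. By (4.3), it is the fibre of $(\chi_i^\vee)\colon k\to k^r[2]$. Matlis duality commutes with restriction to $S$, so it preserves $\pi^2=\ker(A^2\to\Lambda^2)$. Hence the $\chi_i^\vee$ form a basis of $\pi^2$.

On the other hand, $\operatorname{cone}(\lambda)$ is the fibre of the morphism $k\to(I/\mathfrak nI)[2]$ given by
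$$0\to I/\mathfrak nI\to L\xrightarrow{\ \lambda\ }R\to k\to0.$$
Its components also form a basis of $\pi^2$, by Lemma 3.1(1). So $C^\vee\cong\operatorname{cone}(\lambda)$, and $H_0(C^\vee)$ is spanned by the canonical map $\rho\colon R\to\operatorname{cone}(\lambda)$.

Finally, $\rho s\ne0$ exactly when $s$ is not in the image of $\operatorname{Ext}_R^t(k,\lambda)$. ∎

**Proof of Theorem A(b).** Clearly (1) implies (2). If (2) holds, then $\mathrm{id}_X$ is a sum of maps factoring through $R$, $X_1$ or $X_2$. Applying this sum to $\iota$ gives $\iota\in J$, by Lemmas 4.1 and 4.2. By Lemma 4.3, $\iota\in J$ implies (1). By Lemma 4.4, $\iota\in J$ is equivalent to (3). ∎

## 5. Proof of Theorem B

Restriction $\operatorname{Ext}_R^t(k,R)\to\operatorname{Ext}^t_S(k,R)$ is bijective. Indeed, connecting maps identify both sides with $\operatorname{Hom}(k,R/(\boldsymbol x))$ for a maximal regular sequence $\boldsymbol x$. So surjectivity of $\operatorname{Ext}^t_R(k,\lambda)$ implies surjectivity of $\operatorname{Ext}^t_S(k,\lambda)$. By Theorem A, this recovers the known implication from the Burch property to $\Omega^tk\mid\Omega^{t+2}k$.

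For the converse, assume $\theta_R=0$. We must lift each $s\in\operatorname{Ext}_R^t(k,R)$ to $\operatorname{Ext}^t_R(k,L)$.

By Lemma 3.1(2), $s$ lifts to some $\sigma\in\operatorname{Ext}^t_R(k,\mathfrak m)$. For $n\ge1$ and $a\in A^n=\operatorname{Ext}_R^{n-1}(\mathfrak m,k)$, we have the composite $a\sigma\in A^{n+t-1}$. The map $a\mapsto a\sigma$ is left $A$-linear. By Lemma 3.1(1), $\sigma$ lifts to $L$ if and only if $\pi^2\sigma=0$. So it suffices to choose $\sigma$ with
$$\pi^2\sigma=0.\tag{5.1}$$

We will use the following observation. Over $S$, a class $\chi\in\pi^2\subseteq\operatorname{Ext}^1_R(\mathfrak m,k)$ is the restriction to $\mathfrak m$ of a class $\chi_0\in\operatorname{Ext}^1_S(R,k)$. Namely, $\chi_0$ is the pushout of (2.1) along the functional corresponding to $\chi$.

### Codepth at most three

**Lemma 5.1.** *For $j\le3$, the kernel of $\operatorname{Ext}^j_R(\mathfrak m,k)\to\operatorname{Ext}_S^j(\mathfrak m,k)$, viewed in $A^{j+1}$, is contained in $\mathfrak aA^1+\mathfrak aA^2$.*

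*Proof.* Put $W=\mathbf R\operatorname{Hom}_S(R,k)$ and $H^i=H^i(W)$. The $H^i$ are $k$-vector spaces. By adjunction, the map in question is induced by $k=\tau^{\le0}W\to W$.

Computed with the minimal $S$-free resolution of $R$, the complex $W$ has zero differential. So all connecting morphisms between its truncations vanish over $S$.

An element $a$ of the kernel factors through the connecting morphism $(\tau^{\ge1}W)[j-1]\to k[j]$. Since $\mathfrak m$ is a module, $a$ factors as
$$\mathfrak m\xrightarrow{\ u\ }Y\xrightarrow{\ w\ }k[j],\qquad Y=(\tau^{\le j-1}\tau^{\ge1}W)[j-1],$$
where $w$ vanishes over $S$. For $j\le1$ we have $Y=0$. For $j=2$ we have $Y=H^1$, so $a\in\mathfrak aA^1$.

For $j=3$ there is an exact triangle
$$H^1[1]\to Y\to H^2\xrightarrow{\ \kappa\ }H^1[2].$$
Since $\kappa$ vanishes over $S$, it corresponds to a linear map $H^2\to H^1\otimes_k\pi^2$. Let $U$ be the kernel of this linear map. The inclusion $U\to H^2$ lifts to $Y$.

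The composite $\mathfrak m\to Y\to H^2$ is an element of $H^2\otimes_kA^1$ killed by $\kappa$. As $\pi^2\otimes_kA^1\to A^3$ is injective, this composite takes values in $U$. Hence $u$ factors through $U\oplus H^1[1]$. The composites of $w$ with the maps from $U$ and $H^1[1]$ vanish over $S$, so their components lie in $\mathfrak a$. Thus $a\in\mathfrak aA^1+\mathfrak aA^2$. ∎

**Proof of Theorem B(i).** Let $\chi\in\pi^2$ and $\xi_1,\dots,\xi_{c-1}\in A^1$. Over $S$, the class $\xi_1\cdots\xi_{c-1}\chi_0$ lies in the image of the connecting map
$$\operatorname{Ext}_S^{c-1}(I/\mathfrak nI,k)\to\operatorname{Ext}_S^c(R,k).$$
This map is the $k$-dual of $\theta_R$, so it is zero. Since $c\le3$, Lemma 5.1 gives
$$\xi_1\cdots\xi_{c-1}\chi\in\mathfrak aA^1+\mathfrak aA^2.\tag{5.2}$$

We show by induction on $p$ that the lift $\sigma$ of $s$ can be chosen with
$$A^1\sigma+\pi^2\sigma\subseteq\mathfrak a_p.$$
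For $p=t+2$ this gives (5.1), because $\pi^2\sigma$ lies in degree $t+1$. The case $p=0$ is trivial.

Suppose the containment holds for $p$. Then also $A^2\sigma\subseteq\mathfrak a_p$. Put $G=\mathfrak a_p/\mathfrak a_{p+1}$.

By (5.2), the class of $\chi\sigma$ in $G$ is killed by $\Lambda^{c-1}$. By (3.1), its coordinates in the free module $G$ lie in $\Lambda^{t+1-p}$. Now
$$(t+1-p)+(c-1)\le e,$$
and no nonzero element of $\Lambda^i$ is killed by $\Lambda^j$ when $i+j\le e$. Hence $\pi^2\sigma\subseteq\mathfrak a_{p+1}$.

For $\xi,\xi'\in A^1$, the elements $\xi^2$ and $\xi\xi'+\xi'\xi$ lie in $\pi^2$. These expressions are the defining relations of $\Lambda^{\ge1}$ as a left $\Lambda$-module generated by $\Lambda^1$. So $\xi\mapsto\xi\sigma$ induces a $\Lambda$-linear map $\Lambda^{\ge1}\to G$.

Since $\Lambda$ is self-injective and $G$ is free, this map extends to $\Lambda$. Thus there is $b\in\mathfrak a_p$ of degree $t-1$ with
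$$\xi\sigma\equiv\xi b\pmod{\mathfrak a_{p+1}}\qquad\text{for all }\xi\in A^1.$$
The element $\sigma'=\sigma-\delta b$ is another lift of $s$, and $a\sigma'=a\sigma-ab$. Since $\pi^2b\subseteq\mathfrak a_{p+1}$, we get $A^1\sigma'+\pi^2\sigma'\subseteq\mathfrak a_{p+1}$. ∎

### The graded case

**Proof of Theorem B(ii).** All the Ext and Tor spaces below carry an internal grading.

Since $\theta_R=0$, the map
$$\operatorname{Tor}^S_{c-1}(\mathfrak nI,k)\to\operatorname{Tor}^S_{c-1}(I,k)=\operatorname{Tor}^S_c(R,k)$$
is onto. So $\operatorname{Tor}_c^S(R,k)$ lives in degrees at least $d+c$. Therefore $\operatorname{Ext}^t_R(k,R)\cong\operatorname{Tor}_c^S(R,k)(e)$ lives in degrees at least $d-t$.

Take $s$, $\sigma$ and $\chi\in\pi^2$ homogeneous. The internal degree of $\chi$ is at least $-(2d-2)$. So $\chi\sigma$ has internal degree at least $-(t+d-2)$. Over $S$ we have $\chi\sigma=\chi_0s$, which is zero because $\theta_R=0$. Thus $\chi\sigma\in\mathfrak a\cap A^{t+1}$.

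Serre's inequality [Av, §3.3], in graded form, is the coefficientwise bound
$$\sum_{i,j}\beta^R_{ij}(k)z^iu^j\ \preccurlyeq\ \frac{(1+zu)^e}{1-\sum_{i\ge1,\,j}\beta^S_{ij}(R)z^{i+1}u^j}.$$
Every nonzero term of the sum in the denominator has $j-(i+1)\ge d-2$. Since $A\to\Lambda$ is onto, it follows that $\mathfrak a\cap A^{t+1}$ lives in internal degrees at most $-(t+d-1)$. Hence $\chi\sigma=0$, which proves (5.1). ∎

## 6. Proof of Theorem C

In this section $S=k[y_1,\dots,y_e]$ is a positively graded polynomial ring and $\mathfrak n=(y_1,\dots,y_e)$. Local properties of graded rings refer to their completions at the irrelevant ideal.

### The construction

Suppose we are given:

* a graded ring $R_0=S/I_0$ with $I_0\subseteq\mathfrak n^2$, whose irrelevant ideal we denote by $\mathfrak m_0$;
* a graded ring extension $R_0\subset B$ with $B/R_0\cong k$ up to shift, where $B$ is a Cohen–Macaulay $S$-module of dimension $h+1\ge2$;
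* a homogeneous $B$-regular sequence $f_1,\dots,f_h\in\mathfrak m_0^2$.

Then $R_0$ has depth one. Choose a homogeneous $s\in B\setminus R_0$. The ideal $\mathfrak m_0B$ lies in $R_0$ and is proper, so it equals $\mathfrak m_0$. Hence $\mathfrak b=(f_1,\dots,f_h)B$ is contained in $\mathfrak m_0^2$. Put
$$R=R_0/\mathfrak b=S/I.$$
The exact sequence
$$0\to R\to B/\mathfrak b\to k\to0\tag{6.1}$$
shows that $R$ is Cohen–Macaulay of dimension one. Its embedding dimension is $e$. The ideal $I$ is generated by $I_0$ and lifts of the elements $f_i$ and $sf_i$.

**Lemma 6.1.** *We have $\mathfrak m\mid\Omega_R^3k$.*

*Proof.* Multiplication by $s$ is an endomorphism of $\mathfrak m=\mathfrak m_0/\mathfrak b$. It acts coordinatewise on
$$\Omega^2k=\{(a_i)\in\mathfrak m^{\oplus e}:\textstyle\sum a_iy_i=0\}.$$
Define an $R$-linear map
$$\nu\colon\Omega^2k\to\mathfrak b/\mathfrak m_0\mathfrak b,\qquad(a_i)\mapsto\textstyle\sum\tilde a_iy_i,$$
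where $\tilde a_i\in\mathfrak m_0$ lifts $a_i$. It is well defined, surjective, and commutes with $s$. Choose a homogeneous $z$ with $\nu(z)=f_1$.

As $f_1,\dots,f_h$ is $B$-regular, $\mathfrak b/\mathfrak m_0\mathfrak b\cong(B/\mathfrak m_0)^h$. So $f_1$ and $sf_1$ are linearly independent in this vector space. Hence $z$ and $sz$ are part of a minimal generating set of $\Omega^2k$.

Let $u,u'$ be the corresponding basis elements of $F_2$. Then
$$\mathfrak m\to\Omega^3k,\qquad y\mapsto yu'-(sy)u,$$
is a homomorphism. Since $\Omega^3k\subseteq\mathfrak mF_2$, the $u'$-coordinate defines a map $\Omega^3k\to\mathfrak m$, and this is a retraction. ∎

**Lemma 6.2.** *Let $a$ be the least degree occurring in $\operatorname{Ext}_S^{h+1}(k,B)=\operatorname{Soc}_SH_{\mathfrak n}^{h+1}(B)$. Suppose that $\theta_{R_0}=0$ and that $I$ is generated in degrees less than*
$$a+\sum_i\deg f_i+2\min_j\deg y_j.\tag{6.2}$$
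*Then $R$ is not Burch.*

*Proof.* View $\theta_R$ as the map $\operatorname{Ext}^1_S(k,R)\to\operatorname{Ext}^2_S(k,I/\mathfrak nI)$. A class of degree $n$ is represented by forms $q_i\in S$ of degree $n+\deg y_i$ with $y_iq_j-y_jq_i\in I$. Its image consists of these elements $y_iq_j-y_jq_i$ modulo $\mathfrak nI$.

From (6.1) we get an exact sequence
$$\operatorname{Hom}(k,B/R_0)\to\operatorname{Ext}_S^1(k,R)\to\operatorname{Ext}^1_S(k,B/\mathfrak b)\cong\operatorname{Ext}_S^{h+1}(k,B)\bigl(-\textstyle\sum\deg f_i\bigr).$$
The first map factors through $\operatorname{Ext}_S^1(k,R_0)$. Since $\theta_{R_0}=0$, naturality shows that $\theta_R$ kills its image.

Every homogeneous class outside that image has degree at least $a+\sum\deg f_i$. The corresponding forms $y_iq_j-y_jq_i$ have degree at least (6.2), so they lie in $\mathfrak nI$. Thus $\theta_R=0$, and Proposition 2.1 applies. ∎

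### Two explicit examples

Let $B$ be the third Veronese subring of $k[x,y,z]$. Let $R_0$ be the subring generated by the nine cubic monomials other than $s=xyz$. This is the *pinched Veronese* ring. It contains every monomial of $B$ except $s$, so the construction applies with $e=9$ and $h=2$.

The ideal $I_0$ is generated by quadrics; indeed, $R_0$ is Koszul [Ca]. In the standard grading, $\operatorname{Ext}^1_S(k,R_0)\cong B/R_0$ lies in degree one. So the coordinates of the values of $\theta_{R_0}$ are cubics in $I_0$, and these lie in $\mathfrak nI_0$. Therefore $\theta_{R_0}=0$.

The module $H^3_{\mathfrak n}(B)$ has basis $(xyz\,\mu)^{-1}$, where $\mu$ runs through the monomials of $B$. Such an element is killed by $\mathfrak n$ exactly when none of the nine cubics divides $\mu$. This happens only for $\mu=1$ and $\mu=xyz$. So $a=-2\deg(xyz)$ for any choice of positive weights on $x,y,z$.

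**Example 6.3.** Give the cubic monomials degree one, and take $f_1=x^6$ and $f_2=y^6$. Then $I$ is generated in degrees $2$ and $3$, while (6.2) equals $-2+4+2=4$. So $R$ is not Burch, and $\mathfrak m\mid\Omega^3k$.

**Example 6.4.** Give $x,y,z$ the degrees $12,18,13$, and take
$$f_1=x^9-y^6,\qquad f_2=z^6-x^5y.$$
These have degrees $108$ and $78$, and $\deg s=43$. The nine generators of $R_0$ have degrees between $36$ and $54$. Thus $I$ is generated in degrees at most $108+43=151$, while (6.2) equals $-86+186+72=172$. So $R$ is not Burch, and $\mathfrak m\mid\Omega^3k$.

To identify $R$, note that $f_1,f_2,x^3$ is a system of parameters of $B$. So $x^3$ is regular on $B/\mathfrak b$. Put $u=y/x$ and $v=z/x$. Then $B[x^{-3}]=k[x^{\pm3},u,v]$, and the two relations become $x^3=u^6$ and $u=v^6$. Hence $R$ embeds in $k[v^{\pm1}]$, with $x^3=v^{36}$. Its generators are $x^3$ times
$$1,\ v,\ v^2,\ v^3,\ u,\ uv^2,\ u^2,\ u^2v,\ u^3.$$
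So $R=k[v^{36},v^{37},v^{38},v^{39},v^{42},v^{44},v^{48},v^{49},v^{54}]$.

### Every codimension $c\ge4$

Let $k$ be infinite, let $e=c+1\ge5$, and give $S$ the standard grading. We produce $R_0$ by the classical method of realizing the tail of a resolution by an ideal (compare [Br]).

Let $K^S$ be the Koszul complex of $S$. Suppressing degree shifts, put
$$M=\operatorname{Coker}\Bigl(K_3^S\xrightarrow{\ \partial\ }K_2^S\xrightarrow{(y_1,\dots,y_e)}(K_2^S)^{\oplus e}\Bigr).$$
The presentation matrix has quadratic entries, and $M$ is locally free away from $\mathfrak n$. The exact sequence $0\to\Omega_S^3k\to(K_2^S)^{\oplus e}\to M\to0$ gives
$$H^2_{\mathfrak n}(M)\cong k,\qquad H^i_{\mathfrak n}(M)=0\quad(i\le e-2,\ i\ne2).$$
In particular, $M$ is torsion-free.

By the graded form of Bourbaki's theorem (see [HKS]), a nonzero finitely generated graded torsion-free $S$-module has a graded free submodule whose quotient is a homogeneous ideal, up to shift. So there is a graded exact sequence
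$$0\to S^r\to M\to I_0\to0.$$
Then $H^i_{\mathfrak n}(I_0)\cong H^i_{\mathfrak n}(M)$ for $i\le e-2$, so $I_0$ is not principal. After dividing by the greatest common divisor of its elements, we may assume that $I_0$ has height at least two. The ring $R_0=S/I_0$ satisfies
$$H^1_{\mathfrak n}(R_0)\cong k,\qquad H^i_{\mathfrak n}(R_0)=0\quad(i\le e-3,\ i\ne1).$$
In positive dimension the top local cohomology module has infinite length. Hence $\dim R_0=e-2$.

Let $B$ be the ring of sections of the structure sheaf on $\operatorname{Spec}R_0\setminus\{\mathfrak m_0\}$. Then $B/R_0=H^1_{\mathfrak n}(R_0)\cong k$, and $B$ is a Cohen–Macaulay module of dimension $e-2$. In particular, $I_0$ is unmixed. If $I_0$ contained a linear form, $R_0$ would therefore be a hypersurface, contradicting $\operatorname{depth}R_0=1<e-2$. So $I_0\subseteq\mathfrak n^2$, and the construction applies with $h=e-3\ge2$.

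We claim that $\theta_{R_0}=0$. The map $\operatorname{Tor}^S_{e-2}(M,k)\to\operatorname{Tor}^S_{e-2}(I_0,k)$ is bijective. The map $M\to I_0/\mathfrak nI_0$ factors through $M/\mathfrak n^2M\to M/\mathfrak nM$, which is a direct sum of copies of $S/\mathfrak n^2\to k$. This last map induces zero on $\operatorname{Tor}^S_i(-,k)$ for $i>0$, since Koszul cycles of $S/\mathfrak n^2$ in positive degrees have coefficients in $\mathfrak n$. The claim follows.

Choose part of a homogeneous system of parameters $f_1,\dots,f_h$, all of the same degree $n\gg0$. The generators of $I$ have degrees at most $n$ plus a constant, while (6.2) equals $hn$ plus a constant. Since $h\ge2$, Lemma 6.2 applies. Together with Lemma 6.1, this gives the required ring for $t=1$ and every $c\ge4$.

### Every dimension $t\ge1$

Let $R$ be a complete example of dimension $t$, and put $R'=R[[z]]$. Then $R'$ is Cohen–Macaulay of dimension $t+1$ and has the same codimension. It is not Burch, by Corollary 2.2.

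Since $\operatorname{pd}_{R'}R=1$, the horseshoe lemma shows that $\Omega_{R'}(\Omega_R^jk)$ and $\Omega_{R'}^{j+1}k$ agree up to free summands, as in the proof of [DKT, Proposition 5.9]. Applying $\Omega_{R'}$ to $\Omega_R^tk\mid\Omega_R^{t+2}k$, we find that $\Omega_{R'}^{t+1}k$ is a summand of the direct sum of $\Omega_{R'}^{t+3}k$ and a free module. By Theorem A(b),
$$\Omega_{R'}^{t+1}k\mid\Omega_{R'}^{t+3}k.$$
Induction on $t$ completes the proof of Theorem C. ∎
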